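\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Fr}{\mathcal F}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\plra}{\overleftrightarrow{\partial_n}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Optimal compression in Huygens' principle\\
and the concentration of waves on small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
When a radiated field is expanded in beams, an observer may discard the beams that miss it. Hansen and Kaiser built a Huygens principle around this idea and confirmed the resulting {\sl compression} numerically. We determine how much compression is possible. Let a source in $\R^3$ be seen at Fresnel number $\Fr$, and let $\e$ be the tolerated error, with $\log(1/\e)$ at most a small multiple of $\Fr$. We prove that every numerically stable expansion in solutions of the Helmholtz equation, whatever their shape and number, requires the average observer to keep at least $c\,\Fr\log(1/\e)$ terms. This order is attained by complex-source beams, and their total number can be kept proportional to the number of degrees of freedom of the field. The optimal expansion comes from an exact Huygens formula in which each emitting disk is driven by a {\sl matched} receiving disk. The lower bound comes from a new uncertainty principle, proved by continuing a wave analytically along its rays, which says that no wave has thinner tails than a Gaussian beam. This principle holds in all dimensions and in curved analytic media. In particular, on a closed real-analytic manifold $M$ of dimension $n\ge2$, every solution of $\Delta u+k^2u=0$ satisfies
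\[
\|u\|_{L^q(M)}\le C\exp\big(Ck|E|^{2/(n-1)}\big)\,\|u\|_{L^q(M\setminus E)},\qquad 1\le q\le2,
\]
for every measurable set $E$ of at most half the total volume. On the sphere the exponent is sharp for all values of $|E|$. The inequality covers the whole range between Sogge's non-concentration estimate and the Remez inequality of Logunov and Malinnikova.
\end{abstract}

\tableofcontents

\section{Compressed representations of time-harmonic waves}\label{S:setup}

A source $f$ of wave number $k$, supported in the ball $Y=\{|y|<\rho\}\subset\R^3$, radiates the field
\begin{align*}
Tf(x)=\int_Y\dd y\,G(x-y)f(y),\qquad G(x)=\frac{e^{ik|x|}}{|x|}.
\end{align*}
We take $0<\rho\le1$ and observe the field in the shell $X=\{5<|x|<6\}$. Thus the unit of length is set by the distance to the observers, and
\[
\Fr=k\rho^2
\]
is, up to a constant factor, the {\sl Fresnel number} of the source. The letters $C$ and $c$ denote large and small positive constants which may change from line to line, and $|E|$ is the measure of a set $E$.

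If a smooth closed surface $S$ has $y$ inside and $x$ outside, Kirchhoff's form of Huygens' principle reads
\begin{align}\label{kirch}
G(x-y)=-\frac1{4\pi}\int_S\dd S(s)\,G(x-s)\,\plra\, G(s-y),
\end{align}
where $g\plra f=g\,\pl_nf-f\,\pl_ng$ and $\pl_n$ is the outward normal derivative in $s$. Every wavelet in \eqref{kirch} reaches every observer. Hansen and Kaiser \cite{HK09} took $S$ to be a sphere and made its radius complex. This turns the wavelets into beams, and their computations show that a far-zone observer can ignore most of them. They left the effect on the sampling rate for later study. We ask for the smallest number of terms per observer that can be achieved with {\sl any} wavelets.

A {\sl representation} of length $N$ consists of solutions $\phi_1,\dots,\phi_N\in L^1(X)$ of $(\nabla^2+k^2)\phi=0$ in $X$, measurable functions $\psi_j$ on $Y$, and measurable sets $E_j\subset X$. The $\phi_j$ are the wavelets, $\psi_j(y)$ is the amplitude with which a point source at $y$ excites $\phi_j$, and $E_j$ is the set of observers who keep the $j$th term. The representation has {\sl tolerance} $\e$ and {\sl cancellation bound} $\kappa$ if, for all $x\in X$ and $y\in Y$,
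\begin{gather}
\Big|G(x-y)-\sum_j\phi_j(x)\psi_j(y)\Big|+\sum_{j:\,x\notin E_j}|\phi_j(x)\psi_j(y)|\le\e,\label{tol}\\
\sum_j|\phi_j(x)\psi_j(y)|\le\kappa.\label{canc}
\end{gather}
Since $1/7\le|G(x-y)|\le1/4$, the number $\log\kappa$ measures the digits lost in adding up the terms. The cost to the observer at $x$, and its average, are
\[
Q(x)=\#\{j:x\in E_j\},\qquad \bar Q=\frac1{|X|}\sum_j|E_j|.
\]

\begin{thm}\label{T:law}
Put $L=\log(1/\e)$. There are absolute constants $C,c$ such that the following holds whenever $C\le L\le c\Fr$.

{\rm(a)} There is a representation by complex-source beams with tolerance $\e$ and
\[
N\le C(k\rho)^2,\qquad\kappa\le CL^4,\qquad Q(x)\le C\Fr L\quad\text{for all }x\in X.
\]

{\rm(b)} Every representation with tolerance $\e$ and $\kappa\le\e^{-1/2}$, of any length, satisfies
\[
\boxed{\ \bar Q\ge c\,\Fr L.\ }
\]
If $\e\le1/k$, it is enough that $\kappa\le\e^{-A}$ for some fixed $A>0$, and then the constants depend on $A$.
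\end{thm}

Part (a) is proved in Sections \ref{S:matched} and \ref{S:upper}. Part (b) requires a sharp bound on how well a wave can be confined to an arbitrary set of given volume. We develop it in Sections \ref{S:amp} and \ref{S:small} and apply it in Section \ref{S:lower}. Section \ref{S:eigen} proves the inequality for eigenfunctions stated in the abstract.

\section{Huygens principle with matched disks}\label{S:matched}

The function $G$ extends holomorphically to $\{z\in\Cx^3:|\re z|>|\im z|\}$ by $G(z)=e^{ik\zeta}/\zeta$, where $\zeta=\sqrt{z\cdot z}$ and $\re\zeta>0$. Let $z=s+ia\omega$ with $s\in\R^3$, $a>0$ and $\omega$ a real unit vector. Then $G(x-z)$ is the {\sl complex-source beam} of Deschamps \cite{D71}. It is emitted in the direction $\omega$ by the disk of radius $a$ with center $s$ and normal $\omega$. Its axis is the line $\ell(z)=s+\R\omega$.

\begin{thm}\label{T:matched}
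Let $S$ be a smooth closed surface with $y$ inside and $x$ outside, both at distance greater than $a$ from $S$. Then
\begin{align}\label{matched}
\boxed{\ G(x-y)=-\frac{ka}{8\pi^2\sinh2ka}\int_S\dd S(s)\int_{S^2}\dd\omega\;G(x-z)\,\plra\,G(\bar z-y)\ }
\end{align}
where $z=s+ia\omega$ and the derivative acts on $s$ with $\omega$ fixed.
\end{thm}

\pf For small real $t$, apply \eqref{kirch} to the observer $x-t\omega$ and the source $y+t\omega$, and average over $\omega$. By the mean value theorem for the Helmholtz equation, the average of $G(x-y-2t\omega)$ is $G(x-y)\sin(2kt)/(2kt)$. Hence
\[
G(x-y)\frac{\sin2kt}{2kt}=-\frac1{16\pi^2}\int_S\dd S\int\dd\omega\;G(x-s-t\omega)\,\plra\,G(s-t\omega-y).
\]
Both sides are holomorphic in $t$ near the segment $[0,ia]$. Put $t=ia$. \done

To estimate the integrand, write $\sqrt{(x-z)\cdot(x-z)}=\xi-i\eta$. As in \cite[Section 2]{HK09}, separating real and imaginary parts gives
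\[
(a^2+\xi^2)(a^2-\eta^2)=a^2\dist(x,\ell(z))^2,\qquad 0\le\xi\le|x-s|,
\]
and therefore
\[
a-|\eta|\ge\frac{a\dist(x,\ell(z))^2}{2(a^2+|x-s|^2)}.
\]
For the rest of this section and the next, $S$ is the sphere of radius $3$ and $a=1$ in \eqref{matched}. The integral then runs over
\[
Z=\{s+i\omega:\ |s|=3,\ |\omega|=1\}.
\]
Define the normalized beam $b(x,z)=e^{-k|\im z|}G(x-z)$. If $z$ is within $1/4$ of $Z$, then $|x-\re z|\ge7/4$ and $3/4\le|\im z|\le5/4$ for $x\in X\cup Y$. So we have shown that
\begin{align}\label{gauss}
|b(x,z)|\le Ce^{-ck\dist(x,\ell(z))^2},\qquad x\in X\cup Y.
\end{align}
The same bound holds with $k^{-1}\nabla G$ in place of $G$. It also applies to $\bar z$, and $\ell(\bar z)=\ell(z)$.

We will need to count the axes that pass near two given points. For $x\in X$, $y\in Y$ and $t_1,t_2>0$,
\begin{align}\label{lines}
\big|\{z\in Z:\dist(x,\ell(z))\le t_1,\ \dist(y,\ell(z))\le t_2\}\big|\le Ct_1^2t_2^2.
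\end{align}
For $t_2>1$ this holds because, for each $s$, the first condition confines $\omega$ to a set of area $Ct_1^2$. For $t_2\le1$ the lines cross $S$ transversally, so $\dd S\,\dd\omega$ is comparable to the invariant measure on lines. Their directions lie within $C\max(t_1,t_2)$ of the two directions parallel to $x-y$, and for each direction their offsets fill an area at most $\pi\min(t_1,t_2)^2$. This proves \eqref{lines}.

By \eqref{gauss} and \eqref{lines}, the right side of \eqref{matched} stays bounded as $k\to\infty$ even if the integrand is replaced by its modulus. The sphere formula of \cite{HK09} behaves differently. It has one disk at each point and uses the same complex point for emission and reception, and at fixed $a$ its integrand in general grows exponentially with $k$. In \eqref{matched} the receiver is $\bar z$, which is most sensitive to the very waves that $z$ re-emits. Complex points as emitting and receiving dishes were studied by Kaiser \cite{K01}. Launching beams from all points in all directions is the idea of wave packet analysis \cite{CF78} and of phase-space beam summation for planar apertures \cite{SHF91,M09}. Other exact expansions in complex-source beams can be found in \cite{NH97,MM15}.

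\section{Beam representations of optimal size}\label{S:upper}

We now prove Theorem \ref{T:law}(a) by replacing the beams in each small piece of $Z$ with a few of their neighbors. Let $B\ge1$ be an absolute constant to be fixed below, and put
\[
\Lambda=BL,\qquad h=\sqrt{\Lambda/k}.
\]
The assumption $L\le c\Fr$ ensures $h\le\rho/32$. Choose a maximal $h$-separated set $\{z_\alpha\}\subset Z$ and partition $Z$ into cells $Z_\alpha$, each within distance $h$ of $z_\alpha$. Let $\mathcal B_\alpha\subset\Cx^3$ be the closed ball of radius $2h$ about $z_\alpha$, and let
\[
d_\alpha(x)=\min_{z\in\mathcal B_\alpha}\dist(x,\ell(z)).
\]
The balls of radius $h/2$ about the $z_\alpha$ in $Z$ are disjoint and have measure at least $ch^4$, and $\dist(x,\ell(z))$ is Lipschitz in $z$. Hence \eqref{lines} gives
\begin{align}\label{count}
\#\{\alpha:d_\alpha(x)\le t_1,\ d_\alpha(y)\le t_2\}\le Ct_1^2t_2^2/h^4,\qquad t_1,t_2\ge h.
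\end{align}

Let $G_\alpha(x,y)$ be the contribution of $Z_\alpha$ to \eqref{matched}. Express $\pl_nG(x-z)$ by Cauchy's formula on the circle $z+k^{-1}e^{i\varphi}s/|s|$. This circle lies in $\mathcal B_\alpha$, and on it $e^{k|\im z|}$ changes by at most a factor $e$. Applying \eqref{gauss} to the receiving factor, we obtain a complex measure $m_{\alpha,y}$, independent of $x$, with
\begin{align}\label{cell}
G_\alpha(x,y)=\int_{\mathcal B_\alpha}b(x,z)\,\dd m_{\alpha,y}(z),\qquad
\|m_{\alpha,y}\|\le C\Lambda^2e^{-ckd_\alpha(y)^2}.
\end{align}
Here we used $k^2|Z_\alpha|\le Ck^2h^4=C\Lambda^2$.

\begin{lem}\label{L:interp}
There are at most $C\Lambda^2$ points $z_{\alpha j}\in\mathcal B_\alpha$ and continuous functions $\lambda_{\alpha j}$ with $|\lambda_{\alpha j}|\le1$ such that
\[
\Big|b(x,z)-\sum_j\lambda_{\alpha j}(z)\,b(x,z_{\alpha j})\Big|\le C\Lambda^2e^{-\Lambda},\qquad x\in X,\ z\in\mathcal B_\alpha.
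\]
\end{lem}

\pf Let $\omega=\im z_\alpha$ and factor $b(x,z)=W(z)f_x(z)$, where
\[
f_x(z)=e^{ik\omega\cdot z}G(x-z),\qquad W(z)=e^{-k|\im z|-ik\omega\cdot z}.
\]
For $|z-z_\alpha|\le1/4$ we have $0\le|\im z|-\omega\cdot\im z\le|z-z_\alpha|^2$. Thus $|W|\le1$, and \eqref{gauss} gives $|f_x|\le Ce^{64\Lambda}$ on the ball of radius $8h$ about $z_\alpha$. The Taylor polynomial $P_x$ of degree $m$ at $z_\alpha$ therefore satisfies
\[
|f_x-P_x|\le Ce^{64\Lambda}4^{-m}\le e^{-\Lambda}\quad\text{on }\mathcal B_\alpha
\]
for some $m\le C\Lambda$. The equation $\nabla_z^2f_x=2ik\omega\cdot\nabla_zf_x$ determines all coefficients of $P_x$ from those of degree $0$ or $1$ in the first variable. Hence the $P_x$ span a space $\mathcal P$ of dimension at most $(m+1)^2$.

Take a basis $\{P_l\}$ of $\mathcal P$ and choose $\dim\mathcal P$ points $z_{\alpha j}\in\mathcal B_\alpha$ maximizing $|\det(W(z_{\alpha j})P_l(z_{\alpha j}))|$; these are weighted Fekete points. By Cramer's rule,
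\[
W(z)P(z)=\sum_j\lambda_{\alpha j}(z)W(z_{\alpha j})P(z_{\alpha j}),\qquad P\in\mathcal P,
\]
with $|\lambda_{\alpha j}|\le1$ on $\mathcal B_\alpha$. Apply this to $P_x$ and use $|W|\le1$. \done

Retain the cells with $d_\alpha(0)\le\rho+h$, and for these put
\[
\phi_{\alpha j}(x)=b(x,z_{\alpha j}),\quad
\psi_{\alpha j}(y)=\int\lambda_{\alpha j}\,\dd m_{\alpha,y},\quad
E_{\alpha j}=\{x\in X:d_\alpha(x)\le h\}.
\]
Fix $x$ and $y$, and call a cell {\sl active} if $d_\alpha(x)\le h$ and $d_\alpha(y)\le h$. All active cells are retained, and by \eqref{count} there are at most $C$ of them. On each, Lemma \ref{L:interp} and \eqref{cell} bound the error in $G_\alpha$ by $C\Lambda^4e^{-\Lambda}$. For every cell, active or not,
\[
|G_\alpha(x,y)|+\sum_j|\phi_{\alpha j}(x)\psi_{\alpha j}(y)|\le C\Lambda^4e^{-ck(d_\alpha(x)^2+d_\alpha(y)^2)}.
\]
By \eqref{count}, the sum of the right side over the inactive cells is at most
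\[
C\Lambda^4\sum_{l\ge1}(l+1)^4e^{-cl^2\Lambda}\le C\Lambda^4e^{-c\Lambda}.
\]
So the left side of \eqref{tol} is at most $C\Lambda^4e^{-c\Lambda}$, which is below $e^{-L}$ if $B$ is large, and \eqref{canc} holds with $\kappa\le C\Lambda^4$. Finally, \eqref{count} with $y=0$ gives
\[
N\le C\Lambda^2\rho^2/h^4=C(k\rho)^2,\qquad Q(x)\le C\Lambda^2\rho^2/h^2=CB\Fr L.
\]
This proves Theorem \ref{T:law}(a). The representation is {\sl local}, as a Huygens representation should be: each beam is driven only by the field received in its own cell.

\section{Reception amplitudes in analytic media}\label{S:amp}

Let $M$ be a real-analytic Riemannian manifold of dimension $n\ge2$, with Laplacian $\Delta$ and distance $d$, and put
\[
\nu=\frac{n-1}2.
\]
Let $p$ range over a fixed compact subset of $M$. All constants will be uniform in $p$ and in the exponent $q\in[1,2]$. We use normal coordinates centered at $p$, so the geodesics through $p$ are $s\mapsto s\omega$ with $\omega\in S^{n-1}$. Let $B=\{|y|<r\}$. For a solution of $(\Delta+k^2)u=0$ in $B$, we study
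\[
U(w,\omega)=e^{ikw}u(w\omega),\qquad w=s+it.
\]
In $\R^3$, $U(ia,\omega)$ is the normalized amplitude received by a disk of radius $a$ centered at $p$ and facing in the direction $\omega$.

\begin{lem}\label{L:amp}
For every sufficiently small $r$ there are $a>0$ and $C$ such that the following holds for $k\ge C$. If $\|u\|_{L^q(B)}\le1$, then $u$ is holomorphic for complex $|z|<4a$, and for $|w|\le2a$ and $t>0$,
\begin{align}\label{amp1}
\|U(w,\cdot)\|_{L^q(S^{n-1})}\le Ct^{-\nu},\qquad|U(w,\omega)|\le Ck^{\nu/q}t^{-\nu}.
\end{align}
For orthogonal unit vectors $\omega,\omega'$ and complex $|\varphi|\le1/2$,
\begin{align}\label{amp2}
|U(ia,\omega\cos\varphi+\omega'\sin\varphi)|\le Ck^{\nu/q}e^{Ck(\im\varphi)^2}.
\end{align}
\end{lem}

\pf {\sl Step 1: a holomorphic Huygens kernel.} We use Hadamard's elementary solution for analytic elliptic operators \cite{H23}, \cite[Chapter 5]{G64}. For $\Delta+\pl_v^2$ on $M\times\R$ it has the form
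\[
\mathcal E(x,y,v)=V_0\,(d^2+v^2)^{-\nu}+V_1\log(d^2+v^2)+V_2,\qquad d=d(x,y),
\]
and satisfies $(\Delta_y+\pl_v^2)\mathcal E=-\delta_x(y)\delta(v)$. The functions $d^2$ and $V_j$ are bounded and holomorphic for complex $|x|,|y|,|v|<2\tau$, for some $\tau>0$. Take $r$ so small that $|d^2|<\tau^2/16$ for complex $|x|,|y|<2r$.

Let $\Gamma$ be the polygonal path through $-\tau,\ \tau,\ \tau+i\tau,\ -\tau+i\tau$. Continue $\mathcal E$ analytically in $v$ along $\Gamma$ and set
\[
\mathcal G(x,y)=\int_\Gamma\dd v\;e^{kv}\mathcal E(x,y,v).
\]
After the first segment we have $|v|\ge\tau$, so there $\mathcal E$ is holomorphic in $(x,y)$ and solves the homogeneous equation. Two integrations by parts give
\[
(\Delta_y+k^2)\mathcal G=-\delta_x+R,\qquad
R=\Big[e^{kv}(k\mathcal E-\pl_v\mathcal E)\Big]_{v=-\tau}^{v=-\tau+i\tau}.
\]
The remainder $R$ is holomorphic for $|x|,|y|<2r$, and $|R|\le Cke^{-k\tau}\le C$.

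Now let $z$ be complex with $|z|\le a_0\ll r$, and let $y$ lie in a small complex neighborhood of the shell $r/2\le|y|\le r$. Then $\zeta=d(z,y)$ is holomorphic and $\re\zeta\ge r/4$. The singular points $v=\pm i\zeta$ stay off $\Gamma$, so $\mathcal G(z,y)$ is holomorphic. Deform $\Gamma$ within the upper half-plane into two segments of the line $\re v=-\tau$, a horizontal segment from that line to $i\zeta-1/k$ traversed in both directions, and the circle $|v-i\zeta|=1/k$. On the new path $|\mathcal E|\le C|v-i\zeta|^{-\nu}$, so
\[
|\mathcal G|\le C|e^{ik\zeta}|\Big(k^{\nu-1}+\int_{1/k}^\infty l^{-\nu}e^{-kl}\dd l\Big)+Ce^{-k\tau}\le Ck^{\nu-1}|e^{ik\zeta}|.
\]
Cauchy's estimate on disks of radius $1/k$ gives $|\nabla_y\mathcal G|\le Ck^\nu|e^{ik\zeta}|$.

Choose $\chi\in C_c^\infty(B)$ equal to $1$ for $|y|\le r/2$. For real $|x|<r/2$, Green's identity applied to $\chi u$ yields
\[
u(x)=\int_B\big(2\langle\nabla\chi,\nabla_y\mathcal G\rangle+\mathcal G\Delta\chi+\chi R\big)u\;\dd y.
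\]
This continues $u$ to $|z|<a_0$, with
\begin{align}\label{kernel}
|u(z)|\le Ck^\nu\int_{r/2\le|y|\le r}e^{k|\im d(z,y)|}\,|u(y)|\,\dd y+C.
\end{align}

{\sl Step 2: the complex distance.} Fix a real $y$ in the shell. Let $\hat y=y/|y|$, let $\vartheta$ be the angle between $\omega$ and $\hat y$, and write
\[
d(w\omega,y)=|y|-w\cos\vartheta+\Theta(w,\omega).
\]
By the first variation formula, $\Theta=\pl_w\Theta=0$ at $w=0$. For real $w$, the triangle inequality shows that $\omega\mapsto d(w\omega,y)$ takes its extreme values $|y|\mp w$ at $\omega=\pm\hat y$. Hence $\Theta$ and its gradient along the sphere vanish at $\pm\hat y$. By analyticity the same is true for complex $w$. Consequently $|\pl_w\Theta|\le C|w|\sin^2\vartheta$ for $|w|\le a_0/2$. Since $\Theta$ is real for real $w$ and $|\cos\vartheta|\le1-\frac12\sin^2\vartheta$, we can fix $a<a_0/4$ so small that
\begin{align}\label{dist1}
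|\im d(w\omega,y)|\le t\big(1-\tfrac14\sin^2\vartheta\big),\qquad|w|\le2a,\ t\ge0.
\end{align}
Next let $\omega_\varphi=\omega\cos\varphi+\omega'\sin\varphi$, and let $\vartheta$ refer to the real direction $\omega_{\re\varphi}$. We have just seen that the spherical gradient of $d(ia\omega,y)$ is $O(\sin\vartheta)$. Taylor's formula in $\im\varphi$ therefore gives
\begin{align}
|\im d(ia\omega_\varphi,y)|&\le a-\tfrac a4\sin^2\vartheta+C|\im\varphi|\sin\vartheta+C(\im\varphi)^2\notag\\
&\le a-\tfrac a8\sin^2\vartheta+C(\im\varphi)^2.\label{dist2}
\end{align}

{\sl Step 3.} By \eqref{kernel} and \eqref{dist1},
\[
|U(w,\omega)|\le C\int_{r/2\le|y|\le r}k^\nu e^{-kt\sin^2\vartheta/4}\,|u(y)|\,\dd y+C.
\]
The kernel is at most $k^\nu$, and its integral over either $\omega$ or $y$ is at most $Ct^{-\nu}$. Schur's test and H\"older's inequality give \eqref{amp1}. Using \eqref{dist2} instead of \eqref{dist1} gives \eqref{amp2}. \done

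\section{Waves concentrated on small sets}\label{S:small}

Let $E$ be a measurable set, which we may take to be Borel, and put
\[
\mu=k|E|^{1/\nu}=k|E|^{2/(n-1)}.
\]
A Gaussian beam has relative size $e^{-c\mu}$ outside a tube of volume $|E|$ about its axis. The next theorem shows that a wave which is much smaller than this outside $E$ is received only weakly by every disk, whatever the shape of $E$.

\begin{thm}\label{T:local}
There is $\theta\in(0,1)$, depending only on $n$, with the following property. Let $r$ and $a$ be as in Lemma \ref{L:amp}, let $k\ge C$ and $|E|\le c$, and let $u$ be a solution in $B$ with
\[
\|u\|_{L^q(B)}\le1,\qquad\|u\|_{L^q(B\setminus E)}\le\delta,\qquad0<\delta\le1.
\]
Then $f(\omega)=U(ia,\omega)$ satisfies
\begin{align}\label{local}
\|f\|_{L^q(S^{n-1})}+k^{-\nu/q}\sup|f|\le Ce^{C\mu}\delta^\theta.
\end{align}
\end{thm}

\pf {\sl Rays that spend time outside $E$.} Let
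\[
A_\omega=\{s\in[a/2,a]:s\omega\notin E\},\qquad\Omega=\{\omega:|A_\omega|<a/4\}.
\]
Polar coordinates show that $|\Omega|\le C|E|$. Let $\varpi$ be harmonic measure at $ia$ for the half-disk $\{|w|<2a,\ t>0\}$. Its density is bounded above everywhere and bounded below on $[a/2,a]$. Thus $\varpi(A_\omega)\ge\beta$ for $\omega\notin\Omega$, where $\beta\in(0,1)$ is an absolute constant.

Put $W(w)=|w|^{n-1}$ on the diameter of the half-disk and $W(w)=t^{2\nu}$ on its arc, so that $\int|\log W|\,\dd\varpi\le C$. Let $\omega\notin\Omega$ and $\lambda\ge1$. Since $\log|U(\cdot,\omega)|$ is subharmonic,
\[
\log|f(\omega)|^q\le C-\beta\log\lambda+\int\log\Big[(1+\lambda1_{A_\omega})\,W\,|U(\cdot,\omega)|^q\Big]\dd\varpi.
\]
By concavity of the logarithm,
\[
|f(\omega)|^q\le C\lambda^{-\beta}\int(1+\lambda1_{A_\omega})\,W\,|U(\cdot,\omega)|^q\,\dd\varpi.
\]
Integrate over $\omega\notin\Omega$. The arc contributes at most $C$ to the double integral, by \eqref{amp1}. On the diameter $|U|=|u|$ and $W$ is comparable to the polar Jacobian, so the diameter contributes at most $C(1+\lambda\delta^q)$. Taking $\lambda=\delta^{-q}$ gives
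\begin{align}\label{good}
\|f\|_{L^q(S^{n-1}\setminus\Omega)}\le C\delta^\beta.
\end{align}

{\sl The remaining rays.} Choose $h=C(k^{-1/2}+|E|^{1/(n-1)})$ so that caps of radius $h$ have measure at least $4|\Omega|$. Our assumptions give $h\le1/4$, and $kh^2\le C(1+\mu)$. Fix any $\omega$. By \eqref{good} and Chebyshev's inequality,
\[
|f|\le Ch^{-(n-1)/q}\delta^\beta\le Ck^{\nu/q}\delta^\beta
\]
on at least half of the cap of radius $h$ about $\omega$. Using polar coordinates in the cap, we find a unit vector $\omega'\perp\omega$ such that
\[
g(\varphi)=f(\omega\cos\varphi+\omega'\sin\varphi)
\]
obeys this bound on a subset of $[0,h]$ of length at least $c_nh$. By \eqref{amp2}, $g$ is holomorphic and bounded by $Ck^{\nu/q}e^{C\mu}$ in the disk $|\varphi|<2h$.

We now use a standard form of the two-constants theorem \cite{R95}. If a holomorphic function is bounded by $1$ in $|\varphi|<2h$, and by $\eta\le1$ on a subset of $[0,h]$ of length at least $c_nh$, then its modulus at $0$ is at most $\eta^\gamma$, where $\gamma\in(0,1)$ depends only on $c_n$. Therefore
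\[
|f(\omega)|\le Ck^{\nu/q}e^{C\mu}\delta^{\theta},\qquad\theta=\beta\gamma.
\]
This bounds the second term of \eqref{local}. Since $k^\nu|\Omega|\le C\mu^\nu$, it also bounds $\|f\|_{L^q(\Omega)}$, and \eqref{good} completes the proof. \done

In $\R^3$ we can recover $u(p)$ from $f$ with the device of \cite{HK09}, continuation in the radius of a sphere. The mean of $u$ over the sphere of radius $\alpha$ about $p$ is $u(p)\sin(k\alpha)/(k\alpha)$. At $\alpha=ia$ this reads
\[
u(p)=\frac{ka\,e^{ka}}{4\pi\sinh ka}\int\dd\omega\,f(\omega).
\]
Theorem \ref{T:local} with $q=1$ thus gives, for $k\ge C$ and $|E|\le c$,
\begin{align}\label{flat}
\boxed{\ |u(p)|\le Ck\,e^{Ck|E|}\Big(\int_{B\setminus E}|u|\Big)^{\theta}\Big(\int_B|u|\Big)^{1-\theta}.\ }
\end{align}
The constants $C,c$ depend on the radius of $B$, but $\theta$ does not.

The first half of the proof adapts the classical argument that a function with one-sided spectrum cannot be small on a thick set \cite{HJ94}. Eigenfunctions were continued along complex geodesics by Zelditch \cite{Z14} in order to count their zeros. The point here is to combine the two with analyticity in the direction $\omega$, where the growth \eqref{amp2} is Gaussian. This is what produces the exponent $2/(n-1)$.

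\section{The limit of compression}\label{S:lower}

We now prove Theorem \ref{T:law}(b). Assume $\kappa\le\e^{-A}$, where either $A=1/2$ or $\e\le1/k$. Choose an integer $J$ with
\[
\sigma=(1-\theta)^J\le\frac1{10(A+1)},
\]
and take concentric shells $X'\Subset X_0\Subset X_1\Subset\dots\Subset X_J=X$.

Let $\phi$ solve the Helmholtz equation in $X$ and let $|E|\le c$. Write $I_l=\int_{X_l}|\phi|$ and $\delta=\int_{X\setminus E}|\phi|$. The part of $I_l$ outside $E$ is at most $\delta^\theta I_{l+1}^{1-\theta}$. The part inside $E$ is at most $|E|\sup_{X_l}|\phi|$. So \eqref{flat}, applied on sufficiently small balls, gives $I_l\le Ce^{Ck|E|}\delta^\theta I_{l+1}^{1-\theta}$. After $J$ steps,
\begin{align}\label{iter}
\int_{X_0}|\phi|\le Ce^{C_1k|E|}\Big(\int_{X\setminus E}|\phi|\Big)^{1-\sigma}\Big(\int_X|\phi|\Big)^\sigma.
\end{align}

Call the $j$th term {\sl narrow} if $|E_j|\le c_1L/k$, and {\sl wide} otherwise. We take $c_1\le1/(10C_1)$, and so small that \eqref{iter} applies to all narrow terms; this is possible since $L\le k$. Put
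\[
\Sigma(x,y)=\sum_{j\ {\rm narrow}}|\phi_j(x)\psi_j(y)|.
\]
Multiply \eqref{iter} for $\phi_j$ by $|\psi_j(y)|$ and sum. H\"older's inequality, \eqref{tol} and \eqref{canc} give
\[
\int_{X_0}\dd x\,\Sigma(x,y)\le C\e^{-1/10}\e^{1-\sigma}\kappa^\sigma\le C\e^{4/5}.
\]
We have $\Sigma\le\kappa$ everywhere, and \eqref{flat} with empty $E$ shows that $\Sigma\le Ck\e^{4/5}$ on $X'$. Under either of our assumptions it follows that
\begin{align}\label{narrow}
\int_{X'}\dd x\,\Sigma(x,y)^2\le C\e^{4/5}\min(\kappa,k\e^{4/5})\le C\e^{3/10}.
\end{align}
So the narrow terms carry almost none of the field.

It remains to count the wide terms; let there be $N'$ of them. Regard $T$ as an operator from $L^2(Y)$ to $L^2(X')$. Its Hilbert--Schmidt and operator norms satisfy
\[
\|T\|_{\rm HS}^2\ge c\rho^3,\qquad\|T\|^2\le C\rho/k^2.
\]
The first bound holds because $|G|\ge1/7$. The second is a rescaling of the Agmon--H\"ormander estimate \cite{AH76}, by which the outgoing resolvent at $k=1$ has $L^2$ norm at most $C\sqrt{R_1R_2}$ between balls of radii $R_1,R_2\ge1$.

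The wide terms define an operator $T'$ of rank at most $N'$. By \eqref{tol} and \eqref{narrow},
\[
\|T-T'\|_{\rm HS}^2\le C\e^{3/10}\rho^3\le\tfrac12\|T\|_{\rm HS}^2
\]
once $L$ is large. On the other hand, the singular value decomposition gives $\|T-T'\|_{\rm HS}^2\ge\|T\|_{\rm HS}^2-N'\|T\|^2$. Hence $N'\ge c(k\rho)^2$, and
\[
\bar Q\ge\frac{N'c_1L}{k|X|}\ge c\,\Fr L.
\]
This completes the proof of Theorem \ref{T:law}. It also shows that the length in part (a) is optimal. \done

The count $(k\rho)^2$ is the familiar number of degrees of freedom of a radiated field \cite{BF89}; see \cite{EZ18} for general lower bounds on the length of separable expansions of $G$. Such bounds say nothing about how many terms a single observer needs. The sparsity theorems for curvelets \cite{CD05}, wave atoms \cite{DY10} and Gaussian states \cite{CDI22} give upper bounds for particular systems. We know of no earlier lower bound on $Q$ that is valid for arbitrary wavelets.

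\section{Concentration of eigenfunctions}\label{S:eigen}

On a closed manifold no a priori bound is needed, and the uncertainty principle takes its simplest form.

\begin{thm}\label{T:eigen}
Let $M$ be a closed connected real-analytic Riemannian manifold of dimension $n\ge2$. There is a constant $C$ such that
\begin{align}\label{eigen}
\boxed{\ \|u\|_{L^q(M)}\le C\exp\big(Ck|E|^{2/(n-1)}\big)\,\|u\|_{L^q(M\setminus E)}\ }
\end{align}
whenever $\Delta u+k^2u=0$, $k\ge0$, $1\le q\le2$, and $E$ is measurable with $|E|\le|M|/2$.
\end{thm}

\pf Logunov and Malinnikova \cite{LM17} proved that
\begin{align}\label{LM}
\sup_M|u|\le C\big(C|M|/|A|\big)^{Ck}\sup_A|u|
\end{align}
for every set $A$ of positive measure. Taking for $A$ the half of $M\setminus E$ on which $|u|$ is smallest gives \eqref{eigen} with the factor $Ce^{Ck}$. This settles the cases $k\le C$ and $|E|\ge c$, so we may assume that $k$ is large and that Theorem \ref{T:local} applies.

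Normalize $\|u\|_{L^q(M)}=1$ and write $\|u\|_{L^q(M\setminus E)}=e^{-m}$. Suppose that $m\ge m_0(1+\mu)$ with $m_0$ large. We will derive a contradiction. Note that
\[
k^\nu|E|=\mu^\nu\le m^\nu.
\]

{\sl Step 1: decay in a strip.} Moving $p$ along a geodesic translates $w$ and changes $U$ only by a factor of modulus one. Hence $U(\cdot,\omega)$ extends to the strip $0\le t\le a$, and the second bound of \eqref{amp1} holds throughout. On the line $t=a$, Theorem \ref{T:local} gives $|U|\le Ck^{\nu/q}e^{-\theta m/2}$. The three-lines theorem between the heights $t/2$ and $a$ yields
\begin{align}\label{strip}
|U(s+it,\omega)|\le Ck^{\nu/q}t^{-\nu}e^{-cmt},\qquad0<t\le a.
\end{align}

{\sl Step 2: a reproducing operator.} By \cite[Lemma 5.1.3]{S93} (see also \cite{SZ12}) there is a spectral multiplier $\Pi$ with $\Pi u=u$, bounded on $L^2$ uniformly in $k$, whose kernel is
\[
k^\nu e^{ikd(p,y)}\,\alpha_k(p,y)+O(k^{-1}).
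\]
Here $\alpha_k$ is bounded in $C^\infty$ and supported where $a_1\le d(p,y)\le a$, for some $a_1>0$. The operator $1_E\Pi$ has norm at most $Cm^\nu$ on $L^1$ and at most $C$ on $L^2$. By interpolation,
\begin{align}\label{outside}
\|\Pi(1_{M\setminus E}u)\|_{L^q(E)}\le Cm^\nu e^{-m}.
\end{align}
In polar coordinates at $p$, the rest of $\Pi u$ is
\begin{align}\label{inside}
\Pi(1_Eu)(p)=k^\nu\int\dd\omega\int_{I_\omega}\dd s\;g_\omega(s)U(s,\omega)+O(k^{-1}),
\end{align}
where $I_\omega=\{s\in[a_1,a]:s\omega\in E\}$. The functions $g_\omega$ are supported in $[a_1,a]$ and bounded in $C^\infty$, and $\int\dd\omega\,|I_\omega|\le C|E|$.

{\sl Step 3: a holomorphic substitute for the indicator of $I_\omega$.} In the upper half-plane define the outer function
\[
O_\omega(w)=\exp\Big(-\frac m{\pi i}\int_{I_\omega}\frac{\dd s'}{s'-w}\Big).
\]
Then $|O_\omega|\le1$, and $|O_\omega|=e^{-m}$ almost everywhere on $I_\omega$. We have $|1-e^{-z}|\le|z|$ for $\re z\ge0$, and the Hilbert transform is an isometry of $L^2(\R)$. Therefore
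\begin{align}\label{outer}
|1-O_\omega(s+it)|\le\frac{m|I_\omega|}{\pi t},\qquad
\int_\R|1-O_\omega|^2\dd s\le2m^2|I_\omega|.
\end{align}
Split the inner integral in \eqref{inside} as
\[
\int_{I_\omega}g_\omega UO_\omega-\int_{\R\setminus I_\omega}g_\omega U(1-O_\omega)+\int_\R g_\omega U(1-O_\omega),
\]
and integrate the modulus of each term over $\omega$. Let $q'\ge2$ be the exponent conjugate to $q$.

The first term gives at most $Ce^{-m}\int_E|u|\le Ce^{-m}|E|^{1/q'}$.

The second term involves $u$ only outside $E$. By H\"older's inequality, \eqref{outer} and $|1-O_\omega|\le2$, it gives at most $Cme^{-m}|E|^{1/q'}$.

For the third term, fix an integer $J\ge3\nu+2$ and a smooth cutoff $\chi(t)$ which equals $1$ near $0$ and vanishes for $t\ge a$. The extension
\[
\tilde g_\omega(s+it)=\chi(t)\sum_{j=0}^Jg_\omega^{(j)}(s)\frac{(it)^j}{j!}
\]
satisfies $|\bar\pl\tilde g_\omega|\le Ct^J$. The function $U(1-O_\omega)$ is bounded and holomorphic for $a_1\le s\le a$, $0<t\le a$. Stokes' formula, \eqref{strip} and \eqref{outer} give
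\[
\Big|\int_\R g_\omega U(1-O_\omega)\Big|\le Ck^{\nu/q}m|I_\omega|\int_0^a\dd t\;t^{J-1-\nu}e^{-cmt}\le Ck^{\nu/q}|I_\omega|\,m^{1+\nu-J}.
\]
So the third term gives at most $Ck^{\nu/q}|E|\,m^{1+\nu-J}$.

These bounds are uniform in $p$. Multiplying them by $k^\nu|E|^{1/q}$, we obtain
\[
\|\Pi(1_Eu)\|_{L^q(E)}\le Cm^{1+\nu}e^{-m}+Cm^{1+3\nu-J}+Ck^{-1}.
\]
Together with \eqref{outside} this gives
\[
1\le e^{-m}+\|\Pi u\|_{L^q(E)}\le C/m+C/k,
\]
with $C$ independent of $m_0$. That is impossible for large $m_0$ and $k$. Hence $m<m_0(1+\mu)$, which is \eqref{eigen}. \done

The exponent in \eqref{eigen} cannot be improved. On the round sphere $S^n$ take $u=(x_1+ix_2)^l$, for which $k^2=l(l+n-1)$. At distance $h$ from the great circle $x_1^2+x_2^2=1$ we have $|u|=\cos^lh$. If $E$ is the tube of radius $h$ about this circle, then $|E|$ is comparable to $h^{n-1}$ and
\[
\|u\|_{L^q(S^n\setminus E)}\le C\exp\big(-ck|E|^{2/(n-1)}\big)\,\|u\|_{L^q(S^n)}.
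\]

The two ends of Theorem \ref{T:eigen} were known, even for smooth metrics. For $|E|\le ck^{-\nu}$ it follows by H\"older's inequality from Sogge's bounds \cite{S88} when $q=2$ (compare \cite{CM11}), and from the Sogge--Zelditch bound $\|u\|_\infty\le Ck^\nu\|u\|_1$ \cite{SZ12} when $q=1$. For $|E|\ge c$ it is \eqref{LM}, which builds on the doubling estimates of Donnelly and Fefferman \cite{DF88}. In between, arguments that use only the bandwidth of $u$ cannot do better than the exponent $k|E|^{1/n}$, since a band-limited function can concentrate that well on a ball. At $|E|=k^{-\nu}$ that exponent is $k^{(n+1)/2n}$, whereas the one in \eqref{eigen} is bounded.

\section{Further remarks}

\begin{enumerate}
\item The dependence on $\Fr$ in Theorem \ref{T:law} persists if the $\phi_j$ are not waves at all, as in an interpolation table, provided the length is optimal and $\kappa$ is bounded. Suppose only that $k\rho\ge1$, that $\phi_j$ vanishes outside $E_j$, that $|G-\sum\phi_j\psi_j|\le1/14$, and that $\sum|\phi_j\psi_j|^2\le\kappa^2$. The resolvent form of the Stein--Tomas theorem \cite{RV93} gives $\|Tf\|_{L^4}\le C\rho^{1/2}k^{-3/4}\|f\|_{L^2(Y)}$. Integrating the expansion against $\bar G$ over $X\times Y$, we find
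\[
c\rho^3\le\rho^{1/2}k^{-3/4}\sum_j|E_j|^{1/4}\|\phi_j\|_2\|\psi_j\|_2\le C\kappa\rho^2k^{-3/4}(N\bar Q)^{1/4}.
\]
Thus $N\bar Q\ge c\kappa^{-4}(k\rho)^2\Fr$. This argument does not detect the factor $\log(1/\e)$.

\item The last factor in \eqref{flat} cannot be dropped. By Runge approximation, a solution can equal $1$ at $p$ and be arbitrarily small outside an arbitrarily thin channel joining $p$ to the boundary of $B$. It is then enormous somewhere in the channel. The bound on $\kappa$ in Theorem \ref{T:law} excludes such superdirective wavelets.

\item Hansen and Kaiser argued that the cap of contributing beams can be made as small as desired by enlarging the disks. This is consistent with Theorem \ref{T:law}, because their observer recedes to infinity as the disks grow, so that $\Fr\to0$.

\item The disks in \eqref{matched} do not depend on $k$, so Fourier synthesis turns it into an expansion of smooth pulses in pulsed beams. Our lower bound concerns one frequency at a time. We have not proved a counterpart for wavelets localized in space-time.

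\item Theorem \ref{T:eigen} is an analog for waves of Nazarov's uncertainty principle \cite{N93}. Its exponent corresponds to the one proposed by Jaming \cite{J07} for the Fourier transform in $n-1$ variables. It does not imply that statement, which involves only two cross-sections of a wave.

\item Zonal harmonics show that \eqref{eigen} fails for $q>2n/(n-1)$. We do not know whether it holds for $2<q\le2n/(n-1)$, or for metrics that are smooth but not analytic.
\end{enumerate}

\end{document}
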